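\documentclass[12pt,leqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\mca}{\mathcal}
\newcommand{\cg}{\mathsf{cg}}
\newcommand{\eps}{\varepsilon}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox) \emph{#1}\par\medskip}

\title{Cographs in finitely defined classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cg(G)$ be the order of a largest induced cograph in a graph $G$. We prove a dichotomy for every finite set $\mca F$ of forbidden induced subgraphs: either all $n$-vertex $\mca F$-free graphs satisfy $\cg(G)\geq n/(\log n)^{O(1)}$, or arbitrarily large ones satisfy $\cg(G)\leq n^{1-\eps}$ for a fixed $\eps>0$. The first outcome holds exactly when $\mca F$ contains a forest, the line graph of a forest, the complement of a graph of each of these two kinds, and an induced subgraph of a lexicographic power of the four-vertex path. One special case is the recent polylogarithmic bound for the Gy\'arf\'as--Sumner conjecture. Products of Hajebi's interval graphs show that no fixed power of the logarithm suffices for all such $\mca F$.
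\end{abstract}
\maketitle

\section{Introduction}

All graphs are finite and simple, and logarithms are binary. We write $\overline G$ for the complement of $G$, $L(G)$ for its line graph, and $N(v)$ for the neighbourhood of a vertex $v$. A graph is \emph{$\mca F$-free} if none of its induced subgraphs is isomorphic to a member of $\mca F$. Copies of graphs are always induced. Two disjoint vertex sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is. A vertex is \emph{mixed} on a set not containing it if it has both a neighbour and a non-neighbour there, and a \emph{module} is a set on which no vertex is mixed.

A \emph{cograph} is a $P_4$-free graph, where $P_4$ is the four-vertex path. These are the graphs built from single vertices by disjoint unions and complete joins \cite{CLS}. Let $\cg(G)$ be the order of a largest induced cograph in $G$. Interest in this parameter comes from the following.

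\begin{conjecture}[Erd\H{o}s and Hajnal \cite{EH}]\label{conj:EH}
For every nonempty set $\mca F$ of graphs there exists $\gamma>0$ such that $\cg(G)\geq n^\gamma$ for all $n$-vertex $\mca F$-free graphs $G$.
\end{conjecture}

This holds, for instance, when $\mca F$ contains a forest and the complement of a forest \cite{CSSS}, and when it contains a path \cite{HZZ,Nguyen}. Some classes do far better. Chordal graphs have induced cographs of order $\Omega(n/\log n)$, and Hajebi \cite{Hajebi} proved that this is tight:

\begin{theorem}[Hajebi \cite{Hajebi}]\label{thm:hajebi}
For all $n\geq2$, some $n$-vertex interval graph $G$ has $\cg(G)<64n/\log n$.
\end{theorem}

He also observed that nothing similar holds for perfect graphs. Which classes, then, have induced cographs of near-linear order?

The closest earlier work concerns classes that exclude a clique. There $\cg(G)$ is within a constant factor of the stability number, and the Gy\'arf\'as--Sumner conjecture \cite{Gyarfas,Sumner} predicts a linear bound once a forest is also excluded. Nguyen, Scott and Seymour \cite{NSS} proved a bound of $n^{1-o(1)}$. Bierbaumer and Buci\'c \cite{BB} reduced the loss to a polylogarithmic factor, and Tomon \cite{Tomon} extended the bound $n^{1-o(1)}$ to all degree-bounded classes that exclude a clique. For tournaments, Choromanski, Chudnovsky and Seymour \cite{CCS} determined which excluded subtournaments force near-linear transitive sets.

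We answer the question for every class defined by finitely many forbidden induced subgraphs. The \emph{lexicographic product} $G\circ G'$ is obtained by substituting a copy of $G'$ for each vertex of $G$. Let $\Pi_1=P_4$ and $\Pi_{k+1}=P_4\circ\Pi_k$. Our main result is:

\begin{theorem}\label{thm:main}
Let $\mca F$ be a finite set of nonnull graphs. Suppose that $\mca F$ has a member of each of the following five kinds, where one graph may serve for several:
\begin{enumerate}[\rm(i)]
\item a forest;
\item the complement of a forest;
\item the line graph of a forest;
\item the complement of the line graph of a forest;
\item an induced subgraph of $\Pi_k$ for some $k$.
\end{enumerate}
Then there exists $c$ such that every $\mca F$-free graph $G$ on $n\geq 1$ vertices satisfies
$$\cg(G)\geq\frac{n}{(\log 2n)^c}.$$
If one of the five kinds is missing, then there exist $\eps>0$ and arbitrarily large $n$ for which some $n$-vertex $\mca F$-free graph $G$ satisfies $\cg(G)\leq n^{1-\eps}$.
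\end{theorem}

In particular, for these classes a bound of $n^{1-o(1)}$ always improves to $n/(\log n)^{O(1)}$. Repeatedly removing a largest cograph, and using that cographs are perfect, gives:

\begin{corollary}\label{cor:chi}
If $\mca F$ has members of all five kinds, then there exists $c$ such that every $n$-vertex $\mca F$-free graph $G$ has a vertex partition into at most $(\log 2n)^c$ induced cographs. Consequently, $\chi(G)\leq\omega(G)(\log 2n)^c$.
\end{corollary}

A complete graph is of kinds (ii)--(v), so this includes a polylogarithmic bound for the Gy\'arf\'as--Sumner conjecture, as in \cite{BB}. The polylogarithmic loss in Theorem~\ref{thm:main} is necessary:

\begin{proposition}\label{prop:sharp}
For every $k\geq1$ there is a finite set $\mca F$ with members of all five kinds such that arbitrarily large $n$-vertex $\mca F$-free graphs satisfy $\cg(G)=O(n/(\log n)^k)$.
\end{proposition}

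Our proof uses compactness and gives no explicit value of $c$. It does not classify classes that need infinitely many forbidden graphs, such as chordal graphs. Almost all of the work goes into the following.

\begin{theorem}\label{thm:tree}
For every tree $T$ and every $k\geq1$ there exists $c$ such that every $\{T,\overline T,L(T),\overline{L(T)},\Pi_k\}$-free graph $G$ on $n\geq1$ vertices satisfies $\cg(G)\geq n/(\log 2n)^c$.
\end{theorem}

The usual way to find a cograph is to take a large complete or anticomplete pair and recurse on both sides \cite{APPRS}. Linear pairs are available here \cite{CSSS}, but losing a constant fraction of the vertices in each round costs a power of $n$. We can afford to lose only about a $1/\log n$ fraction. Sections~\ref{sec:thin} and~\ref{sec:dense} find a part of the graph in which every large matching gives rise to a dense pair of sets, both full of copies of $\Pi_{k-1}$. Section~\ref{sec:proof} shows that, in this part, anything obstructing an almost lossless split produces a copy of $\Pi_k$.

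\section{Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:sharp}}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:tree}]
If all five kinds are present, apply Theorem~\ref{thm:tree} to a tree that has the four relevant forests as induced subgraphs.

Conversely, let $g\geq4$ exceed the orders of all members of $\mca F$. By a theorem of Erd\H{o}s \cite{Erdos}, there exist $\delta>0$ and arbitrarily large $m$ for which some $m$-vertex graph $\Gamma$ has girth more than $g$ and no stable set larger than $m^{1-\delta}$. Every induced cograph in $\Gamma$ is a forest, so $\cg(\Gamma)\leq2m^{1-\delta}$. If (i) is missing, then $\Gamma$ is $\mca F$-free.

By Tur\'an's theorem, $L(\Gamma)$ has at least $m^{1+\delta}/4$ vertices when $m$ is large. Any set of more than $3m$ edges of $\Gamma$ includes a four-edge path, which gives a copy of $P_4$ in $L(\Gamma)$. Hence $\cg(L(\Gamma))\leq3m$. If (iii) is missing, then $L(\Gamma)$ is $\mca F$-free. Complementation deals with (ii) and (iv).

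Finally, an induced cograph in $G\circ G'$ meets at most $\cg(G)$ of the copies of $G'$, so $\cg(G\circ G')\leq\cg(G)\cg(G')$. Thus $\Pi_k$ has $4^k$ vertices and $\cg(\Pi_k)\leq3^k$. If (v) is missing, then every $\Pi_k$ is $\mca F$-free.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $S$ be obtained from $K_{1,3}$ by subdividing each edge once, and let $\mca F=\{S,L(S),\overline{P_5},\Pi_{k+1}\}$. All five kinds are present. Let $\Gamma$ be an $m$-vertex graph from Theorem~\ref{thm:hajebi}, and let $G_k$ be its $k$th lexicographic power. Then $G_k$ has $m^k$ vertices and $\cg(G_k)\leq(64m/\log m)^k$.

The first three members of $\mca F$ have no nontrivial modules and are not interval graphs, so they do not occur in $G_k$. We exclude $\Pi_{k+1}$ by induction. The graph $\Pi_2$ has an induced four-cycle, so it does not occur in $\Gamma$. For $k\geq2$, a copy of $\Pi_{k+1}$ in $\Gamma\circ G_{k-1}$ is partitioned into modules by the copies of $G_{k-1}$, and no part contains $\Pi_k$. Every proper module of $\Pi_{j+1}$ lies in one of its four constituent copies of $\Pi_j$. Hence each part lies in one of the sixteen constituent copies of $\Pi_{k-1}$. But then $\Gamma$ contains $\Pi_2$, a contradiction.
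\end{proof}

\section{Rich sets}\label{sec:rich}

We prove Theorem~\ref{thm:tree} by induction on $k$, the case $k=1$ being trivial. For the rest of the paper, fix a tree $T$, on $t\geq3$ vertices without loss of generality. Suppose that the theorem holds for $k-1$ and fails for $k$. Put $H=\Pi_{k-1}$ and $h=|V(H)|$. For every positive integer $m$, choose a graph $G_m$ that violates the theorem with $c=m$.

It is convenient to treat this sequence as a single graph $G$. Fix a nonprincipal ultrafilter on the positive integers. From now on, every vertex, set, family or number is a sequence indexed by $m$, unless it is called a \emph{constant}. A relation between such objects is said to hold if the set of indices at which it holds belongs to the ultrafilter. The numbers $t,h,k$ are constants.

Let $\lambda=\lceil\log(2|V(G)|)\rceil$, which exceeds every constant. A number $a\geq0$ is \emph{negligible} if $a\leq\lambda^{-c}$ for every constant $c$, and \emph{significant} otherwise. We write $a\ll b$ if $a/b$ is negligible, and $a\gtrsim b$ if $a/b$ is significant. A subset $Y$ of $X$ is \emph{large in $X$} if $|Y|\gtrsim|X|$.

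Write $\cg(X)$ for $\cg(G[X])$. A nonempty set $X\subseteq V(G)$ is \emph{rich} if $\cg(X)\ll|X|$. We use the following facts freely.

\begin{itemize}
\item The set $V(G)$ is rich, and a large subset of a rich set is rich. If $X$ is rich, then $1\ll|X|$.
\item Every rich set contains a copy of $H$, by the induction hypothesis. On the other hand, $G$ has no copy of $P_4\circ H$.
\item Since $\Pi_k$ and $H$ are self-complementary, everything we prove about $G$ also holds for $\overline G$.
\item Estimates for all members of a family are automatically uniform, because we may select the worst member at each index. Likewise, if for every significant $\eps$ some member has value at most $\eps$, then the best member has negligible value.
\item (\emph{Exhaustion.}) Let $X$ be rich, let $\eps$ be significant, and let $\mca A$ be a family of sets. If every rich subset of $X$ includes a rich member of $\mca A$, then all but at most $\eps|X|$ vertices of $X$ can be partitioned into rich members of $\mca A$.
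\end{itemize}

To see the last fact, while more than $\eps|X|$ vertices remain, remove a member $A$ with $\cg(A)/|A|$ minimum. Each remainder is rich, so the process does not get stuck and each removed set is rich. The same argument applies if each member comes with a companion set that must also be rich: minimize the larger of the two ratios.

Besides Ramsey's theorem, we need two known results.

\begin{theorem}[Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS}]\label{thm:pure}
For every forest $T$ there exists $c>0$ such that every $\{T,\overline T\}$-free graph on $n\geq2$ vertices has two disjoint sets of at least $cn$ vertices each that are complete or anticomplete.
\end{theorem}

\begin{theorem}[Sauer \cite{Sauer}, Shelah \cite{Shelah}]\label{thm:sauer}
Let $s\geq2$. Every family of more than $s^t$ subsets of a set of size at most $s$ shatters some $t$-element set $Z$; that is, every subset of $Z$ is the intersection of $Z$ with a member of the family.
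\end{theorem}

\section{Thin links}\label{sec:thin}

We begin with two elementary sampling lemmas. Sampling to obtain unique neighbours is a standard device; see \cite{Tomon} for a recent use in this area.

\begin{lemma}\label{lem:sample}
Let $B,W$ be disjoint vertex sets in a graph, where each vertex of $B$ has at most $d\geq1$ neighbours in $W$. Let $\mca Q$ be a family of disjoint subsets of $W$. Let $E$ be a set of edges $bw$ such that $b\in B$ and $w$ is the only neighbour of $b$ in some member of $\mca Q$. Then there are a union $S$ of members of $\mca Q$ and a set $A\subseteq B$ with $|A|\geq|E|/(4d)$ such that each $b\in A$ has a unique neighbour $p(b)$ in $S$, and $bp(b)\in E$.
\end{lemma}

\begin{proof}
Select each member of $\mca Q$ independently with probability $1/(2d)$. For $bw\in E$, with probability at least $1/(4d)$ the vertex $w$ is the only selected neighbour of $b$. For fixed $b$ these events are disjoint. Now take expectations.
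\end{proof}

\begin{lemma}\label{lem:separate}
Let $f,g$ be functions on a finite set $A$ with $f(x)\neq g(x)$ for all $x$. Then some $A'\subseteq A$ with $|A'|\geq|A|/4$ satisfies $f(A')\cap g(A')=\varnothing$.
\end{lemma}

\begin{proof}
Colour the values red or blue at random, and keep $x$ if $f(x)$ is red and $g(x)$ is blue.
\end{proof}

A \emph{tower} of constant height $r$ in a spanning subgraph $J$ of $G$ consists of rich sets $A_0\supseteq\cdots\supseteq A_r$ and maps $p_j:A_j\to A_{j-1}\setminus A_j$, for $1\leq j\leq r$, such that:
\begin{enumerate}[(T1)]
\item for $x,z\in A_j$, the vertex $z$ is adjacent to $p_j(x)$ in $J$ if and only if $p_j(z)=p_j(x)$;
\item for $1\leq i<j$, either $p_i(p_j(x))=p_i(x)$ for all $x\in A_j$, or $p_i(p_j(A_j))\cap p_i(A_j)=\varnothing$.
\end{enumerate}
In (T2), we say that level $j$ \emph{follows} level $i$ in the first case and \emph{escapes} it in the second.

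When adding a level, we need only arrange (T1). Indeed, for each earlier $i$, either at least half of the vertices satisfy the equality in (T2) and we keep those, or we apply Lemma~\ref{lem:separate} to the others. This shrinks the new set by a constant factor.

Fix an enumeration of $V(T)$ in which each vertex after the first has exactly one earlier neighbour, its \emph{parent}.

\begin{lemma}\label{lem:tower}
If $t$ levels of a tower pairwise follow one another, then $J[A_0]$ has a clique of size $t$. If levels $j_2>\cdots>j_t$ pairwise escape one another, then $J$ has a copy $v_1,\ldots,v_t$ of $T$ such that $v_a\in p_{j_a}(A_{j_a})$ and $v_1,\ldots,v_{a-1}\in A_{j_a}$ for all $a\geq2$.
\end{lemma}

\begin{proof}
Take $v_1\in A_r$. In the first case, (T1) shows that the vertices $p_j(v_1)$, over the given levels, form a clique.

In the second case, let $v_a$ be the image of its parent under $p_{j_a}$. The stated memberships follow by induction. If $b<a<c$, then $p_{j_c}(v_a)\neq p_{j_c}(v_b)$, because $j_a$ escapes $j_c$. So by (T1), the only earlier neighbour of $v_c$ is its parent.
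\end{proof}

A \emph{row partition} of a set is a partition into parts, called \emph{rows}, each of which induces a cograph. A set is \emph{transversal} if its vertices lie in distinct rows. When the rows are singletons, the next lemma amounts to the polylogarithmic Gy\'arf\'as--Sumner bound, which is due to Bierbaumer and Buci\'c \cite{BB}.

\begin{lemma}\label{lem:clique}
A rich set with a row partition contains a transversal clique of size $t$.
\end{lemma}

\begin{proof}
Call the set $A_0$, and let $J$ be obtained from $G$ by deleting the edges inside rows. A stable set of $J[A_0]$ induces a cograph in $G$. So for every rich $A_{j-1}\subseteq A_0$, a maximal matching of $J[A_{j-1}]$ has at least $|A_{j-1}|/4$ edges. Let $B$ contain one end of each of these edges, and let $W$ contain the other ends.

After replacing $B$ by a large subset, every vertex of $B$ has between $d/2$ and $d$ neighbours in $W$ in the graph $J$, for some $d$. Lemma~\ref{lem:sample}, with $\mca Q$ consisting of singletons, gives a rich set $A_j$ and a map $p_j$ satisfying (T1). By Lemma~\ref{lem:separate}, we may also assume that no row meets both $A_j$ and $p_j(A_j)$.

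We thus obtain towers in $J$ of any constant height. By Ramsey's theorem, one outcome of Lemma~\ref{lem:tower} holds. The copy of $T$ in the second outcome is transversal, and hence induced in $G$, which is impossible. The first outcome gives the required clique.
\end{proof}

A \emph{thin link} in a set $X$ is a quadruple $(B,W,E,d)$ with the following properties:
\begin{itemize}
\item $B,W\subseteq X$ are disjoint, and $B\cup W$ is rich;
\item the bipartite graph of all edges between $B$ and $W$ has maximum degree at most $d$, where $d\geq 1$;
\item $E$ is a set of such edges with $|E|\gtrsim d|B\cup W|$;
\item for each $w\in W$, the set $\{b:bw\in E\}$ induces a cograph.
\end{itemize}
Note that $B$ and $W$ are both large in $B\cup W$, and so are rich. The next lemma is the only place where we use the exclusion of $L(T)$.

\begin{lemma}\label{lem:thin}
Every rich set has a rich subset with no thin link.
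\end{lemma}

\begin{proof}
Suppose that $X$ is rich and every rich subset of $X$ has a thin link. Say that a thin link \emph{respects} a row partition if each edge of $E$ lies within a row.

\sta{\label{st:trap} There are a rich set $Y\subseteq X$ and a row partition of $Y$ such that every rich subset of $Y$ has a thin link respecting this partition.}

Suppose not. We build a tower in $G$ with $A_0=X$, whose levels pairwise escape one another, and in which the fibres of each $p_i$ induce cographs. Given $A_{j-1}$, the fibres of each earlier $p_i$ define a row partition of it. Applying the failure of \eqref{st:trap} once for each $i$, we find a rich subset of $A_{j-1}$ in which no thin link respects any of these partitions.

Take a thin link $(B,W,E,d)$ in this subset. For each $i$, only a negligible fraction of $E$ lies within fibres of $p_i$, since otherwise those edges would give a thin link respecting them. Delete these edges from $E$, and apply Lemma~\ref{lem:sample} with singletons. We obtain a rich set $A_j$ and a map $p_j$ satisfying (T1), whose fibres induce cographs. Moreover, $p_i(p_j(x))\neq p_i(x)$ for all $i<j$ and $x\in A_j$. By Lemma~\ref{lem:separate}, we can make level $j$ escape all earlier levels. After $t$ levels, Lemma~\ref{lem:tower} gives a copy of $T$, a contradiction. This proves \eqref{st:trap}.
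\medskip

Fix $Y$ and its rows as in \eqref{st:trap}.

\sta{\label{st:level} Every rich subset of $Y$ includes disjoint sets $A,S$, with $A$ rich, such that each $x\in A$ has a unique neighbour $p(x)$ in $S$, and $p(x)$ is in the row of $x$. Moreover, each $w\in p(A)$ lies in a transversal clique $Q(w)\subseteq S$ of size $t$, and no vertex of $Q(w)\setminus\{w\}$ is adjacent to, or shares a row with, a vertex of $A$.}

Take a thin link $(B,W,E,d)$ in the given subset that respects the rows. The number $\eta=|E|/(8td|B|)$ is significant. Keep each row independently with probability $\eta$. Let $B',W',E'$ be the surviving parts of $B,W,E$, and let $q$ count the edges of $G$ between $B'$ and $W'$ that join distinct rows. The expectation of $|E'|-4tq$ is at least $\eta|E|-4t\eta^2d|B|=\eta|E|/2$. Hence there is an outcome with
$$|E'|\gtrsim d|B\cup W|\qquad\text{and}\qquad q\leq|E'|/(4t).$$

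Let $\mca Q$ be a maximal family of disjoint transversal $t$-cliques in $W'$. By Lemma~\ref{lem:clique}, the uncovered part of $W'$ is not rich. It is therefore not large in $W$, and so it meets fewer than half of the edges of $E'$. In each member of $\mca Q$, choose as its \emph{root} a vertex incident with the most edges of $E'$. At least $|E'|/(2t)$ edges of $E'$ meet roots.

Discard such an edge $bw$ if $b$ has another neighbour $w'$ in the clique with root $w$. The edge $bw'$ then joins distinct rows, and it determines $bw$. So at most $q$ edges are discarded, and at least $|E'|/(4t)$ remain.

Apply Lemma~\ref{lem:sample} to the remaining edges and $\mca Q$, obtaining $S$ and a rich set $A$. Each $p(x)$ is a root, so non-roots in $S$ have no neighbours in $A$. Let $Q(w)$ be the clique with root $w$, and number its other vertices. For $1\leq a<t$, apply Lemma~\ref{lem:separate} to the functions giving the row of $x$ and the row of the $a$th non-root of $Q(p(x))$. This proves \eqref{st:level}.
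\medskip

Use \eqref{st:level} repeatedly to build a tower in $G$, and write $Q_j(w)$ for the cliques at level $j$. By Ramsey's theorem and Lemma~\ref{lem:tower}, if the height $r$ is sufficiently large, then there are $t^2$ levels that pairwise follow one another. We use these levels in decreasing order, each at most once, to grow an induced subgraph of $G$. Thus, when level $j$ is used, all vertices chosen so far lie in $A_j$.

Some chosen vertices are \emph{open}, and an open vertex will always be the only chosen vertex in its row. Begin with one open vertex in $A_r$. In one step, take an open vertex $u$ and declare it no longer open. For each of the next $t$ levels $j$, add the clique $Q_j(p_j(u))$, and declare its vertices other than $p_j(u)$ open.

By \eqref{st:level}, the new open vertices have no previously chosen neighbours, and all open vertices remain alone in their rows. Every previously chosen neighbour of $p_j(u)$ lies in the row of $u$. The only chosen vertices in that row are $u$ and the vertices $p_{j'}(u)$ added earlier in the same step. All of these are adjacent to $p_j(u)$, since $j'$ follows $j$.

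So a step attaches a clique with $t$ new vertices at $u$, and a clique with $t-1$ new vertices at each of those, with no other edges. The resulting graph is the line graph of a tree: a step gives one leaf of that tree $t$ children, each with $t-1$ children. In at most $t$ steps, we can make this tree contain $T$. Hence $G$ contains $L(T)$, a contradiction. This completes the proof of Lemma~\ref{lem:thin}.
\end{proof}

\section{Dense patterns}\label{sec:dense}

For disjoint sets $A,W$, say that $A$ is \emph{attached} to $W$ if there are rich sets $A'\subseteq A$ and $W'\subseteq W$ such that every vertex of $A'$ has at least $|W'|/(4t)$ neighbours in $W'$. These two sets need not be large in $A$ and $W$. A \emph{fan} is a pair $(A,W)$ of disjoint sets such that $A$ is rich and $N(x)\cap W$ is rich for every $x\in A$. It is \emph{bad} if $A$ is not attached to $W$.

\begin{lemma}\label{lem:fan}
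Every rich set has a rich subset that includes no bad fan.
\end{lemma}

\begin{proof}
Otherwise, we can choose bad fans $(A_j,W_j)$ for $1\leq j<t$, with $A_j\cup W_j\subseteq A_{j-1}$ for $j>1$. Passing to a large subset of each $A_j$ as it is chosen, we may assume that its vertices all have between $d_j$ and $2d_j$ neighbours in $W_j$.

Call $x,z\in A_j$ \emph{$j$-close} if they have at least $d_j/(2t)$ common neighbours in $W_j$. The set of vertices $j$-close to a given $x$ includes no rich set: such a set, together with $N(x)\cap W_j$, would show that $A_j$ is attached to $W_j$.

We embed $T$, starting in $A_{t-1}$ and then choosing one vertex from each of $W_{t-1},\ldots,W_1$. Before $W_j$ is used, the chosen vertices lie in $A_j$, and we maintain that no two are $i$-close for any $i\leq j$. Let $u$ be the parent of the next vertex. At least half of $N(u)\cap W_j$ is adjacent to no other chosen vertex, and these vertices form a rich set. A rich set cannot be covered by a constant number of sets that include no rich set. So one of these vertices is not $i$-close to any chosen vertex for any $i<j$, and we choose it. This produces a copy of $T$, a contradiction.
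\end{proof}

A nonempty set is \emph{$\delta$-sparse} if two independent uniformly random vertices of it are equal or adjacent with probability at most $\delta$.

\begin{lemma}\label{lem:omega}
There is a rich set $\Omega$ with no thin link and no bad fan, in either $G$ or $\overline G$, such that in one of $G,\overline G$ the following holds: for every significant $\delta$, every rich subset of $\Omega$ includes a rich $\delta$-sparse set.
\end{lemma}

\begin{proof}
Apply Lemmas~\ref{lem:thin} and~\ref{lem:fan} successively in $G$ and in $\overline G$, obtaining a rich set $\Omega_0$ with no thin link or bad fan in either graph.

Let $X$ be rich and let $\delta<1$ be significant. Put $\ell=\lceil\log(1/\delta)\rceil$. Iterating Theorem~\ref{thm:pure} to depth $2\ell$ gives $4^\ell$ disjoint sets, each of size at least $c^{2\ell}|X|\gtrsim|X|$. Every two are complete or anticomplete, and the graph of complete pairs is a cograph. As cographs are perfect, some $2^\ell$ of the sets are pairwise complete or pairwise anticomplete. Trimming these to equal size, we obtain a large subset of $X$ that is $\delta$-sparse in $G$ or in $\overline G$.

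If the last assertion holds for $\Omega_0$ in $G$, take $\Omega=\Omega_0$. Otherwise, for some significant $\delta_0$, some rich $\Omega\subseteq\Omega_0$ includes no rich set that is $\delta_0$-sparse in $G$. Applying the previous paragraph with $\delta\leq\delta_0$ shows that the assertion holds for $\Omega$ in $\overline G$.
\end{proof}

Fix $\Omega$. Its properties are symmetric under complementation.

\begin{lemma}\label{lem:matching}
Let $X\subseteq\Omega$ be rich, and let $B,W\subseteq X$ be disjoint and joined by a matching of size $q\gtrsim|X|$. Then there exists $A\subseteq B$ with $|A|\geq q/(32\lambda)$ such that every rich subset of $A$ is attached to $W$.
\end{lemma}

\begin{proof}
Discard the unmatched vertices, and consider degrees in the bipartite graph between $B$ and $W$. Start with $d=q$. If fewer than $q/(2\lambda)$ vertices have degree greater than $d/2$, delete them and halve $d$. This cannot happen $\lambda$ times, since we would then have destroyed all edges by deleting fewer than $q/2$ vertices.

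So we reach sets $B',W'$ with maximum degree at most $d$ and with at least $qd/(8\lambda)$ edges between them. At least $q/(16\lambda)$ vertices of $B'$ have degree at least $d/(16\lambda)$. Also,
$$\sum_{x\in B'}\cg(N(x)\cap W')\ll qd,$$
since otherwise the edges from each $x$ to a largest cograph in $N(x)\cap W'$ would give a thin link. Among the vertices of $B'$ of degree at least $d/(16\lambda)$, let $A$ be the half (rounded up) with the smallest summands. Then $\cg(N(x)\cap W')\ll d$ for all $x\in A$. Hence $(A',W')$ is a fan for every rich $A'\subseteq A$, and no such fan is bad.
\end{proof}

Suppose that $C$ is rich and every rich subset of $C$ is attached to $W$. By exhaustion, at least half of $C$ is partitioned into rich sets $C_j$, with rich companions $W_j\subseteq W$, such that each vertex of $C_j$ has at least $|W_j|/(4t)$ neighbours in $W_j$. Choose $x$ uniformly from $\bigcup_jC_j$, and if $x\in C_j$, choose $y$ uniformly from $N(x)\cap W_j$. We call $xy$ a \emph{test edge} from $C$ to $W$.

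Given $j$, the law of $(x,y)$ is at most $4t$ times the uniform law on $C_j\times W_j$. Therefore, if an event about two independent test edges has significant probability, then it has significant density in some product of four rich sets. The same holds, with five sets, if the event also involves an independent uniform vertex of a rich set.

Next we show that patterns of significant density can be blown up by $H$. The first lemma is a sampling form of the clustering of neighbourhoods under bounded VC-dimension; compare \cite{AFN}. A set of vertices \emph{shatters} $Z$ if their neighbourhoods do.

\begin{lemma}\label{lem:twins}
Let $B,Y_1,\ldots,Y_r$ be rich, where $r$ is constant, and let $\eps<1$ be significant. Put $s=\lceil\lambda/\eps\rceil$ and $M=s^{rt}+1$. Draw $M$ vertices from $B$ and $s$ from each $Y_i$, uniformly and independently. Suppose that, with probability at least $1/2$, there is no $i$ for which the sample from $B$ shatters $t$ vertices of the sample from $Y_i$. Then there are $x\in B$ and a copy of $H$ in $B$ such that every vertex $z$ of the copy satisfies
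$$|(N(x)\triangle N(z))\cap Y_i|\leq\eps|Y_i|\qquad(1\leq i\leq r).$$
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:sauer}, with probability at least $1/2$, two of the $M$ draws have the same neighbours in all the other samples. By symmetry, the first two draws do so with probability at least $M^{-2}$, which is significant. A pair $x,z$ violating one of the displayed inequalities does so with probability at most $e^{-\eps s}\leq e^{-\lambda}$, which is negligible. So for some $x$, the vertices $z$ satisfying all the inequalities form a large subset of $B$. This subset is rich and hence contains $H$.
\end{proof}

For a graph $F$ on $\{1,\ldots,r\}$, a tuple $(x_1,\ldots,x_r)$ has \emph{pattern} $F$ if $x_ix_j\in E(G)$ exactly when $ij\in E(F)$. The $x_i$ need not be distinct.

\begin{lemma}\label{lem:dense}
Let $F$ be a constant graph on $\{1,\ldots,r\}$, and let $X_1,\ldots,X_r\subseteq\Omega$ be rich, not necessarily disjoint. Suppose that a significant fraction of $X_1\times\cdots\times X_r$ has pattern $F$. Then there are disjoint copies $H_i\subseteq X_i$ of $H$ such that $H_i,H_j$ are complete if $ij\in E(F)$, and anticomplete otherwise. In particular, $F$ is $P_4$-free.
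\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being clear. By symmetry, assume that the last assertion of Lemma~\ref{lem:omega} holds in $G$. Let $p$ be the fraction in the statement. Put $\eps=p/(8rh)$, take $s,M$ as in Lemma~\ref{lem:twins} for $r-1$ sets, and put $\delta=p^2/(100rM^2)$.

By exhaustion, all but a $p/(2r)$ fraction of each $X_i$ can be partitioned into rich $\delta$-sparse sets. Some product of these parts has pattern density at least $p/2$. Replace the sets $X_i$ by those parts. Let $B$ consist of the vertices of $X_1$ that extend at least a $p/4$ fraction of $X_2\times\cdots\times X_r$ to pattern $F$. Then $|B|\geq p|X_1|/4$, so $B$ is rich and $(16\delta/p^2)$-sparse.

Sample from $B,X_2,\ldots,X_r$ as in Lemma~\ref{lem:twins}. With probability at least $1/2$, all drawn vertices are distinct and each sample is stable. In this event, the sample from $B$ shatters no $t$ vertices of another sample. Indeed, otherwise identify those $t$ vertices with $V(T)$, and let $(U,U')$ be the bipartition of $T$. For each $v\in U'$, choose a vertex of the sample from $B$ whose neighbourhood in $V(T)$ is $N_T(v)\cup\{v\}$. These vertices and $U$ induce $T$, which is impossible.

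Let $x$ and $H_1$ be given by Lemma~\ref{lem:twins}. For $i\geq2$, let $X_i'$ consist of the vertices of $X_i\setminus H_1$ that are complete or anticomplete to $H_1$, as $F$ prescribes. The tuples that lie in $X_2'\times\cdots\times X_r'$ and are extended by $x$ make up a fraction at least
$$p/4-rh\eps-\sum_{i\geq2}h/|X_i|\geq p/16$$
of $X_2\times\cdots\times X_r$. So every $X_i'$ is rich, and the induction hypothesis applies to these sets and $F-1$. The last assertion holds because $G$ has no copy of $P_4\circ H$.
\end{proof}

\section{Proof of Theorem \ref{thm:tree}}\label{sec:proof}

Complete and anticomplete pairs are not quite enough for the recursion: even a threshold graph need not have a balanced one covering almost all vertices. We therefore keep track of the neighbourhood of one extra vertex.

A \emph{marked set} is a pair $(X,K)$ with $K\subseteq X\subseteq\Omega$ such that either $K\in\{\varnothing,X\}$, or some copy of $H$ disjoint from $X$ is complete to $K$ and anticomplete to $X\setminus K$. We call such a copy an \emph{anchor}. If $X'\subseteq X$, then $(X',K\cap X')$ is also marked.

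Let $\cg(X,K)$ be the largest size of a set $Y\subseteq X$ such that $G[Y]$, together with a new vertex with neighbourhood $Y\cap K$, is a cograph. Then $\cg(X)/2\leq\cg(X,K)\leq\cg(X)$, with equality on the right if $K\in\{\varnothing,X\}$.

A \emph{split} of $(X,K)$ is a pair $(X_1,X_2)$ of disjoint subsets of $X$ such that $X_1\cap K$ is complete to $X_2$ and $X_1\setminus K$ is anticomplete to $X_2$. Every split satisfies
\begin{equation}\tag{$*$}\label{eq:add}
\cg(X,K)\geq\cg(X_1,K\cap X_1)+\cg(X_2,K\cap X_2).
\end{equation}
To see this, substitute the cograph for $X_2$, including its new vertex, for the new vertex of the cograph for $X_1$.

In the next two lemmas, we often cut an interval into $q$ equal \emph{windows}. Given $N$ numbers, some window contains at most $N/q$ of them in its interior.

\begin{lemma}\label{lem:marked}
Let $(X,K)$ be marked, where $X$ is rich and both $K$ and $I=X\setminus K$ are large in $X$. Put $n=|X|$. Then, for some significant $\beta$, there is a split with both sides of size at least $\beta n/2$ that omits at most $10\beta n/\lambda^2$ vertices of $X$.
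\end{lemma}

\begin{proof}
In this proof, $u,u'$ denote vertices of $K$, and $v,v'$ denote vertices of $I$. The hypotheses are preserved by complementing $G$ and exchanging $K$ with $I$.

\sta{\label{st:patterns} In any product of rich subsets of $K$ and $I$, each of the following has negligible density:
\begin{enumerate}[\rm(a)]
\item $uv,vv'$ are edges and $uv'$ is not;
\item $uv$ is an edge and $uu',u'v$ are not;
\item $uv,u'v'$ are edges and $uv',u'v$ are not.
\end{enumerate}}

For (a) and (b), the three copies of $H$ given by Lemma~\ref{lem:dense} would form $P_4\circ H$ with the anchor. A tuple as in (c) includes (a) if $vv'$ is an edge, includes (b) if $uu'$ is not an edge, and otherwise induces $P_4$. This proves \eqref{st:patterns}.

\sta{\label{st:few} Let $\mu$ be significant. If there are at most $\mu^2n^2/\lambda^3$ edges between $K'\subseteq K$ and $I'\subseteq I$, then every matching between them has size less than $\mu n$. The same holds for non-edges.}

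Suppose that there is a matching of size at least $\mu n$. Delete from $I'$ the at most $\mu n/\lambda$ vertices with more than $\mu n/\lambda^2$ neighbours in $K'$. By Lemma~\ref{lem:matching}, there is a set $A\subseteq K'$ of size at least $\mu n/(64\lambda)$, all of whose rich subsets are attached to $I'$. Take independent test edges $uv,u'v'$ from $A$ to $I'$. Each of $uv',u'v$ is an edge with probability at most $128/\lambda$. So (c) has probability at least $1/2$, contrary to \eqref{st:patterns}. This proves \eqref{st:few}.

\sta{\label{st:gap} Let $I_1,I_2\subseteq I$ be disjoint, with $|K\cap N(v)\setminus N(v')|\gtrsim n$ for all $v\in I_2$ and $v'\in I_1$. Then every matching between $I_1$ and $I_2$ has size $\ll n$. Likewise, let $K_1,K_2\subseteq K$ be disjoint, with $|I\cap N(u)\setminus N(u')|\gtrsim n$ for all $u\in K_1$ and $u'\in K_2$. Then every matching of non-edges between $K_1$ and $K_2$ has size $\ll n$.}

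If the first assertion fails, then $I_2$ is attached to $I_1$ by Lemma~\ref{lem:matching}. In the product of $K$ with the two rich sets witnessing this, (a) has significant density. The second assertion follows in the same way from (b), using Lemma~\ref{lem:matching} in $\overline G$. This proves \eqref{st:gap}.
\medskip

Write $d(u)=|N(u)\cap I|$, $d(v)=|N(v)\cap K|$ and $a(v,v')=|K\cap N(v)\setminus N(v')|$. By (c), we have $\sum_{v,v'}a(v,v')a(v',v)\ll n^4$. Since $a(v',v)-a(v,v')=d(v')-d(v)$, the Cauchy--Schwarz inequality gives
\begin{equation}\tag{$**$}\label{eq:nested}
\sum_{d(v)\leq d(v')}a(v,v')\ll n^3.
\end{equation}

Suppose first that $\sum_{v,v'}|d(v)-d(v')|\ll n^3$ and $\sum_{u,u'}|d(u)-d(u')|\ll n^3$. By the first estimate and \eqref{eq:nested},
$$\sum_ud(u)(|I|-d(u))=\sum_{v,v'}a(v,v')\ll n^3.$$
By the second estimate, the mean $\bar d$ of the numbers $d(u)$ therefore satisfies $\bar d(|I|-\bar d)\ll n^2$. So between $K$ and $I$, the number of edges or the number of non-edges is $\ll n^2$. Put $\beta=\min\{|K|,|I|\}/n$, and apply \eqref{st:few} with $\mu=\beta/\lambda^2$. Deleting the ends of a maximal matching of edges or non-edges leaves $K,I$ anticomplete or complete. Then $(I,K)$ or $(K,I)$, respectively, is the required split.

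By symmetry, we may now assume that $\sum_{v,v'}|d(v)-d(v')|\gtrsim n^3$. Then, for some significant $\beta$, there is an interval of length $\beta n$ with at least $\beta n$ of the values $d(v)$ on each side of it. Put $\mu=\beta/\lambda^2$. Cut this interval into $\lceil1/\mu\rceil$ windows, and choose one with at most $\mu n$ values in its interior. Let $I_1$ and $I_2$ consist of the vertices with values at or below its lower end, and at or above its upper end, respectively. By \eqref{eq:nested},
$$\sum_{u\in K}|I_1\cap N(u)|\cdot|I_2\setminus N(u)|\ll n^3.$$

Next cut $[0,\mu^2n/\lambda^3]$ into $\lceil1/\mu\rceil$ windows, and choose one with at most $\mu n$ of the values $|I_1\cap N(u)|$ in its interior. Let $K_2$ and $K_1$ consist of the vertices of $K$ with values at or below its lower end, and at or above its upper end, respectively. There are at most $\mu^2n^2/\lambda^3$ edges between $K_2$ and $I_1$. Each $u\in K_1$ has $|I_1\cap N(u)|\gtrsim n$, so the last display shows that the number of non-edges between $K_1$ and $I_2$ is $\ll n^2$.

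Take maximal matchings of edges for the pairs $(I_1,K_2)$ and $(I_1,I_2)$, and of non-edges for the pairs $(K_1,I_2)$ and $(K_1,K_2)$. Both chosen windows have length $\gtrsim n$. So by \eqref{st:few} and \eqref{st:gap}, each of the four matchings has size less than $\mu n$. After their ends are deleted, $(K_1\cup I_1,K_2\cup I_2)$ is a split. It omits at most $10\mu n$ vertices, and each side has at least $\beta n/2$ vertices. This completes the proof of Lemma~\ref{lem:marked}.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $X\subseteq\Omega$ be rich, let $n=|X|$, and let $G[X]$ have maximum degree $\Delta\ll n$. Suppose that deleting fewer than $n/(3\lambda)$ vertices always leaves maximum degree greater than $\Delta/2$. Then there are anticomplete sets $X_1,X_2$, both large in $X$, that together omit at most $\min\{|X_1|,|X_2|\}/(4\lambda)$ vertices of $X$.
\end{lemma}

\begin{proof}
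Since $X$ is rich and has a stable set of size at least $n/(\Delta+1)$, we have $1\ll\Delta$. Also, $\sum_{x\in X}\cg(N(x)\cap X)\ll n\Delta$, since otherwise a random bipartition of $X$ would give a thin link. By Markov's inequality, there exists $X'\subseteq X$ such that $|X\setminus X'|\ll n$ and $\cg(N(x)\cap X)\ll\Delta$ for all $x\in X'$. We work in $G[X']$, and put $\gamma=\lambda^{-5}$.

\sta{\label{st:piece} For every $D\subseteq X'$ with $|D|\leq n/\lambda^2$, there is a nonempty set $V\subseteq X'\setminus D$ of size at most $2\Delta$ that induces a graph of minimum degree at least $2\gamma\Delta$.}

By hypothesis, at least $n/(4\lambda)$ vertices have degree greater than $\Delta/2$ in $G[X'\setminus D]$. So this graph has an induced subgraph $J$ of minimum degree at least $\Delta/(16\lambda)$. Call two vertices of $J$ \emph{close} if they have at least $\Delta/\lambda^2$ common neighbours in $J$.

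Suppose that every vertex is close to fewer than $\Delta/\lambda^2$ vertices. Then we can embed $T$ greedily in $J$ with no two of its vertices close (compare \cite{HMST}). Indeed, at most $t+2t\Delta/\lambda^2$ neighbours of the current parent are already chosen, adjacent to another chosen vertex, or close to a chosen vertex. This is a contradiction.

So some vertex is close to at least $\Delta/\lambda^2$ vertices. Its neighbourhood in $J$, together with $\lceil\Delta/\lambda^2\rceil$ of these vertices, has at most $2\Delta$ vertices and at least $\Delta^2/(2\lambda^4)$ edges. It therefore has an induced subgraph of minimum degree at least $\Delta/(4\lambda^4)\geq2\gamma\Delta$. This proves \eqref{st:piece}.
\medskip

Given such a set $V$, we define sets $V\subseteq U\subseteq L\subseteq X'$ as follows. At most $2\Delta/\gamma$ vertices have at least $\gamma\Delta$ neighbours in $V$. Cut $[\gamma\Delta,2\gamma\Delta]$ into $\gamma^{-4}$ windows, and choose a window $[a,a+\gamma^5\Delta]$ with at most $2\gamma^3\Delta$ of the values $|N(x)\cap V|$ in its interior. Let
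$$U=\{x\in X':|N(x)\cap V|\geq a+\gamma^5\Delta\}.$$
Then $|U|\leq2\Delta/\gamma$, so at most $2\Delta/\gamma^7$ vertices have at least $\gamma^6\Delta$ neighbours in $U$. Cut $[\gamma^6\Delta,2\gamma^6\Delta]$ into $\gamma^{-10}$ windows, and choose a window $[b,b+\gamma^{16}\Delta]$ with at most $2\gamma^3\Delta$ of the values $|N(x)\cap U|$ in its interior. Let
$$L=\{x\in X':|N(x)\cap U|\geq b+\gamma^{16}\Delta\}.$$
Call the at most $4\gamma^3\Delta$ vertices with a value inside one of the two chosen windows \emph{exceptional}.

We have $|L|\leq2\Delta/\gamma^7\ll n$. For every $Y\subseteq L$, some vertex of $U$ has at least $\gamma^7|Y|/2$ neighbours in $Y$. By the choice of $X'$, it follows that $\cg(L)\ll\Delta$. Thus every subset of $L$ of size $\gtrsim\Delta$ is rich; in particular, $V$ and $U$ are rich.

Start with $D=\varnothing$. While $|D|\leq n/\lambda^2$, take $V$ from \eqref{st:piece} and add the corresponding set $L$ to $D$. At the end, $n/\lambda^2<|D|\leq2n/\lambda^2$. Each round adds at least $2\gamma\Delta$ vertices, so there are at most $|D|/(2\gamma\Delta)$ rounds. Hence at most $2\gamma^2|D|$ vertices are exceptional in some round. Let $D'$ and $R$ be obtained from $D$ and $X'\setminus D$ by deleting all exceptional vertices.

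If a maximal matching between $D'$ and $R$ has size less than $|D|/(10\lambda)$, then deleting its ends gives the required pair. So suppose otherwise. By Lemma~\ref{lem:matching}, there exists $A\subseteq D'$ with $|A|\geq\gamma|D|$, all of whose rich subsets are attached to $R$. In some round, $|A\cap L|\geq2\gamma^2\Delta$. Fix $V,U,L,a,b$ from that round. Choose $C\subseteq A\cap L$ with $|C|\geq\gamma^2\Delta$ such that $C$ is disjoint from $U$ or included in $U$. Then $C$ is rich. Note that each vertex of $R$ has at most $b\leq2\gamma^6\Delta$ neighbours in $U$.

\sta{\label{st:inside} $C\subseteq U$.}

Suppose that $C\cap U=\varnothing$. Take rich sets $C'\subseteq C$ and $R'\subseteq R$ witnessing that $C$ is attached to $R$, and let $xy$ be an edge with $x\in C'$ and $y\in R'$. At least $\gamma^{16}\Delta$ vertices $u\in U$ are adjacent to $x$ and not to $y$. Since $x$ is neither exceptional nor in $U$, it has at most $a$ neighbours in $V$. So each such $u$ has at least $(\gamma^5-2\gamma^6)\Delta$ neighbours $v\in V$ adjacent to neither $x$ nor $y$. Each resulting tuple $(y,x,u,v)$ has pattern $P_4$. These tuples have significant density in $R'\times C'\times U\times V$, contrary to Lemma~\ref{lem:dense}. This proves \eqref{st:inside}.
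\medskip

Take independent test edges $xy,x'y'$ from $C$ to $R$, and an independent uniform vertex $v\in V$. By \eqref{st:inside}, every vertex of $C$ is adjacent to at least a $\gamma/2$ fraction of $V$. So by convexity, $v$ is adjacent to both $x$ and $x'$ with probability at least $\gamma^2/4$. Since $C\cup V\subseteq U$, each of $yx',y'x$ is an edge with probability at most $4\gamma^4$, and each of $yv,y'v$ is an edge with probability at most $\gamma^5$.

Hence, with significant probability, $vx,vx'$ are edges and these four pairs are not. In this event one of the following has pattern $P_4$:
\begin{itemize}
\item $(y,x,v,x')$, if $xx'$ is not an edge;
\item $(v,x,y,y')$, if $yy'$ is an edge;
\item $(y,x,x',y')$, otherwise.
\end{itemize}
So $P_4$ has significant density in a product of rich subsets of $\Omega$, contrary to Lemma~\ref{lem:dense}. This completes the proof of Lemma~\ref{lem:sparse}.
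\end{proof}

It remains to choose a marked set that has no almost lossless split. The choice is in the spirit of the sublinear expanders of Koml\'os and Szemer\'edi \cite{KS}.

\begin{proof}[Proof of Theorem \ref{thm:tree}]
For nonempty $X\subseteq\Omega$, let $\Delta^+(X)$ and $\Delta^-(X)$ be the maximum degrees of $G[X]$ and $\overline G[X]$, each replaced by $1$ if it is zero. Put
$$\psi(X)=1+\log|X|+\log\Delta^+(X)+\log\Delta^-(X).$$
This function is monotone under inclusion and is at most $3\lambda$. Choose a marked set $(X,K)$ with $X\neq\varnothing$ that minimizes
$$\kappa=\frac{\cg(X,K)\,\psi(X)}{|X|}.$$
Since $(\Omega,\varnothing)$ is marked, $\kappa$ is negligible, and so $X$ is rich. In particular, $\Delta^+(X),\Delta^-(X)\geq2$. Put $n=|X|$ and $\psi=\psi(X)$.

\sta{\label{st:expand} Let $(X',K')$ be marked, with $X'\subseteq X$ and $\cg(X',K')\leq\cg(X,K)$. Then every split $(X_1,X_2)$ of $(X',K')$ omits at least $\min\{|X_1|,|X_2|\}/(3\lambda)$ vertices of $X$. Also, deleting fewer than $n/(3\lambda)$ vertices cannot halve the maximum degree of $G[X]$ or of $\overline G[X]$.}

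Let the sides have sizes $n_1\leq n_2$, where we may assume that $n_1>0$. As $n_1\leq n/2$, the smaller side has $\psi$-value at most $\psi-1$. By \eqref{eq:add} and the minimality of $\kappa$,
$$\frac{\kappa n}{\psi}\geq\frac{\kappa n_1}{\psi-1}+\frac{\kappa n_2}{\psi}.$$
So $n-n_1-n_2\geq n_1/\psi$. Similarly, if $Y\subseteq X$ is nonempty and one of its two maximum degrees is at most half that of $X$, then $\kappa n/\psi\geq\cg(Y,K\cap Y)\geq\kappa|Y|/(\psi-1)$. Hence $n-|Y|\geq n/\psi$. This proves \eqref{st:expand}.
\medskip

Combining \eqref{st:expand} with Lemma~\ref{lem:marked}, we obtain:

\sta{\label{st:unbalanced} There is no marked set $(X',K')$ with $X'\subseteq X$, $|X\setminus X'|\ll n$ and $\cg(X',K')\leq\cg(X,K)$ such that both $K'$ and $X'\setminus K'$ are large in $X$.}

Let $Y$ be the larger of $K$ and $X\setminus K$. Then $\cg(Y)\leq\cg(X,K)$, and $|X\setminus Y|\ll n$ by \eqref{st:unbalanced}. Write $d(x)$ for the degree of $x$ in $G[Y]$.

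\sta{\label{st:degrees} $\sum_{x\in Y}d(x)(|Y|-d(x))\ll n^3$.}

Suppose not. Then, for some significant $\beta$, the set $B$ of vertices with $\beta n\leq d(x)\leq|Y|-\beta n$ is large in $Y$. Let $\eps<1$ be significant, and sample from $B$ and $Y$ as in Lemma~\ref{lem:twins}. By Lemma~\ref{lem:dense}, the density of $P_4$ in $Y$ is negligible. The samples have size at most a constant power of $\lambda$, so with probability at least $1/2$ the drawn vertices are distinct and induce a cograph.

In a cograph, no three vertices are shattered by the remaining vertices. Indeed, the construction by unions and joins shows that two of the three, say $u,v$, lie in a module avoiding the third, $w$. All vertices adjacent to $u$ and not to $v$ lie in this module, so they have the same adjacency to $w$.

Thus Lemma~\ref{lem:twins} applies, and gives a copy of $H$ in $B$ on which at most $h\eps n$ vertices of $Y$ are mixed. Since $\eps$ was an arbitrary significant number, the best copy has $\ll n$ mixed vertices in $Y$. Delete that copy and its mixed vertices from $Y$, obtaining $X'$. Let $K'$ consist of the vertices of $X'$ complete to the copy. Then $(X',K')$ is marked, and $\cg(X',K')\leq\cg(Y)\leq\cg(X,K)$. By the definition of $B$, both $K'$ and $X'\setminus K'$ have at least $\beta n/2$ vertices. This contradicts \eqref{st:unbalanced}, and so proves \eqref{st:degrees}.
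\medskip

Let $Y_0=\{x\in Y:d(x)\leq|Y|/2\}$ and $Y_1=Y\setminus Y_0$. By \eqref{st:degrees}, within $Y$ the number of edges meeting $Y_0$ and the number of non-edges meeting $Y_1$ are both $\ll n^2$. So $|Y_0||Y_1|\ll n^2$, and one of $Y_0,Y_1$ has size $\ll n$. Consequently, one of $G[X],\overline G[X]$ has $\ll n^2$ edges. By symmetry, assume that it is $G[X]$.

Let $\Delta$ be the maximum degree of $G[X]$. By \eqref{st:expand}, at least $n/(3\lambda)$ vertices have degree greater than $\Delta/2$, and so $\Delta\ll n$. Thus Lemma~\ref{lem:sparse} applies to $X$, and gives a pair $X_1,X_2$. Now $(X_1\cap Y,X_2\cap Y)$ is a split of $(Y,\varnothing)$. Since $X_1,X_2$ are large in $X$ and $|X\setminus Y|\ll n$, this split omits fewer than
$$\frac{\min\{|X_1\cap Y|,|X_2\cap Y|\}}{3\lambda}$$
vertices of $X$, contrary to \eqref{st:expand}. This completes the proof of Theorem~\ref{thm:tree}.
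\end{proof}

\end{document}
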